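# A short proof of the Cruz–Varandas theorem on SRB measures of partially hyperbolic local diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz and Varandas proved that, for a partially hyperbolic attractor of a $C^{1+\alpha}$ local diffeomorphism, the basins of finitely many hyperbolic SRB measures contain almost every non-uniformly expanding point. We derive this from one pigeonhole lemma. Existence, ergodicity, finiteness and the covering by basins all follow from a single volume inequality. The SRB property follows from a second application of the same lemma. The proof uses no limit unstable disks, Hopf argument, towers or entropy.

## 1. Introduction

### Setting and statement

Let $f$ be a $C^{1+\alpha}$ local diffeomorphism of a compact connected Riemannian manifold $M$. Let $U$ be open with $f(\overline U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(\overline U)$. Let $T_UM=E^s\oplus F$ be a continuous splitting with $u=\dim F\ge1$. The bundle $F$ need not be invariant, and $E^s$ may be trivial. Fix $a>0$ and set
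$$C(x)=\{v+w\in E^s_x\oplus F_x:\ |v|\le a|w|\},\qquad \varphi(x)=\log\|(Df(x)|_{C(x)})^{-1}\|.$$
Thus $e^{-\varphi(x)}$ is the least expansion of a vector in $C(x)$. The hypotheses of [CV] are that, for some $\lambda\in(0,1)$, some $c>0$ and all $x\in U$:

* **(H1)** $Df(x)E^s_x=E^s_{fx}$.
* **(H2)** $\|Df|_{E^s_x}\|\le\lambda$.
* **(H3)** $Df(x)C(x)\subset C(fx)$, and the following set has positive volume:
$$H=\Big\{y\in U:\ \limsup_{n\to\infty}\frac1n\sum_{j<n}\varphi(f^jy)\le-2c\Big\}.$$
* **(H4)** $\|Df|_{E^s_x}\|\le\lambda e^{-\varphi(x)}$.

Write $\mu_x=\lim_n\frac1n\sum_{j<n}\delta_{f^jx}$ when this limit exists. The *basin* of $\mu$ is $\mathcal B(\mu)=\{x:\mu_x=\mu\}$, and $\mu$ is *physical* if its basin has positive volume.

Let $\hat M$ be the compact space of pre-orbits $\hat x=(x_{-j})_{j\ge0}$, with shift $\hat f$ and projection $\pi\hat x=x_0$. An ergodic probability $\mu$ has a unique invariant lift $\hat\mu$, which is ergodic. The *unstable sets*
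$$W(\hat x)=\Big\{\hat y:\ \limsup_{j\to\infty}\tfrac1j\log d(x_{-j},y_{-j})<0\Big\}$$
partition $\hat M$. For $\hat\mu$-a.e. $\hat x$, the set $W(\hat x)$ is a second countable manifold, immersed in $M$ by $\pi$, whose dimension is the number of positive Lyapunov exponents [RS, QXZ].

A measurable partition $\mathcal P$ is *subordinate* if, for a.e. $\hat x$, the atom $\mathcal P(\hat x)$ is a neighbourhood of $\hat x$ in $W(\hat x)$ on which $\pi$ is injective. An ergodic $\mu$ with a positive exponent is an *SRB measure* if, for every subordinate partition, almost all conditional measures of $\hat\mu$ are absolutely continuous with respect to leaf volume.

**Theorem.** *Assume (H1)–(H4).*

**(a)** *There are finitely many SRB measures $\mu_1,\dots,\mu_k$, supported in $\Lambda$, whose basins each meet $H$ in positive volume and together cover almost all of $H$. Each is hyperbolic: $u$ of its exponents are at least $2c$, and the others are at most $\log\lambda$.*

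**(b)** *If $\operatorname{vol}(U\setminus H)=0$, then these are the only physical measures in $U$ and the only hyperbolic SRB measures in $U$.*

**(c)** *If $f|_\Lambda$ is transitive, then $k=1$, and $\mu_1$ is the only SRB measure in $U$ with $u$ positive exponents.*

This is the main theorem of [CV], with one implicit convention made explicit. That paper counts "SRB measures in $U$" without qualification. Its counting argument [CV, §5.6] treats unstable manifolds as complementary to $E^s$, so it concerns measures with $u$ positive exponents. Both (b) and (c) cover these. Some qualification is necessary: Section 6 shows that finiteness and uniqueness are false if SRB measures with zero exponents are counted. We do not discuss the separate theorem of [CV] on statistical stability.

### Previous proofs

For diffeomorphisms, and for $E^s=0$, the theorem is due to Alves, Bonatti and Viana [ABV], building on Pesin and Sinai [PSi]. They push forward the volume of a disk, isolate the part carried by large disks, and construct limits of these disks. They then disintegrate the limit measure in a foliated box and extract an ergodic component.

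Cruz and Varandas [CV] follow this plan and import the curvature, distortion and covering estimates of [ABV]. Non-invertibility requires them also to select pre-orbits for the limit disks, to lift a non-invariant measure to $\hat M$ through Cantor product charts, and to disintegrate it using a sequence of partitions of an auxiliary space. They finish with a Hopf argument.

For diffeomorphisms there are other approaches. Alves, Dias, Luzzatto and Pinheiro [ADLP] build Young towers. Burguet and Yang [BY] use entropy estimates and the Ledrappier–Young theorem, and they also treat non-invertible maps with $E^s=0$. Both papers allow $\liminf$ in place of $\limsup$ in (H3), an extension that we do not pursue.

### What is new

The contribution is the proof. Let $R$ be the set of $x\in M$ for which $\mu_x$ exists and is ergodic. We find a constant $v_0>0$ such that
$$\operatorname{vol}(A)>0\quad\Longrightarrow\quad\operatorname{vol}(A\cap R)\ge v_0$$
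for every forward invariant, stably saturated Borel set $A\subset H$. This gives at once finitely many ergodic measures whose basins cover $H$, using forward orbits only.

The SRB property is checked afterwards. Since ergodicity is then known, it suffices to show that a compact set of nearly full measure cannot be null on every unstable set. No conditional densities have to be constructed or passed to a limit.

The new argument is in Sections 4 and 5. Sections 2 and 3 contain classical facts of the kind that earlier proofs quote, including the absolute continuity of stable holonomy. We prove them so that the argument can be checked in the non-invertible setting. From [ABV] we keep the ideas of hyperbolic times, of disjoint preimages of large disks, and of the density argument for uniqueness. We quote no result from [ABV] or [CV].

Besides textbook results, we use the following three facts.

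* **(E)** The set $R$ is Borel and has full measure for every invariant probability [O].
* **(D)** Let $m$ be $u$-dimensional Hausdorff measure and $\nu$ a finite Borel measure on $M$. Put $I_\nu=\{x:\sup_{i\ge1}2^{iu}\nu(B(x,2^{-i}))=\infty\}$. Then $m(I_\nu)=0$ and $\nu|_{M\setminus I_\nu}\ll m$ [M, Theorem 6.9].
* **(P)** A hyperbolic SRB measure is physical. See [PSh] and [CLP, §2.3], and [QXZ] for endomorphisms.

Fact (P) plays no part in (a). It serves only to exclude further SRB measures in (b) and (c).

## 2. Disks

Fix a compact neighbourhood $Q\subset U$ of $f(\overline U)$, so that $f(Q)\subset Q$. Constants implicit in $\lesssim$ and $\asymp$ depend only on $f$, $Q$ and the data in (H1)–(H4). The measure $m$ is normalised to equal Riemannian volume on $u$-dimensional submanifolds. Put
$$\tau=\max\{\sqrt\lambda,e^{-c/2}\}<1,\qquad \sigma=\tau e^{-\varphi},\qquad b=\min\{\tau,\sigma\}.$$

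The *chart at* $q\in Q$ is $(\xi,\eta)\mapsto\exp_q(\xi+\eta)$, with $\xi\in F_q$ and $\eta\in E^s_q$. By uniform continuity, (H2) and (H4), there is $\rho\in(0,1)$ such that every closed ball $\overline B(q,\rho)$ with $q\in Q$ lies in $U$, and on this ball:

* the chart is bi-Lipschitz, uniformly in $q$;
* vectors in $C$ satisfy $|\dot\eta|\le2a|\dot\xi|$, vectors in $E^s$ satisfy $|\dot\xi|\le|\dot\eta|/(4a)$, and vectors with $\dot\eta=0$ lie in $C$;
* $|Df\,w|\ge\sigma(q)|w|$ for $w\in C$, and $|Df\,v|\le b(q)|v|$ for $v\in E^s$.

We also require $B(q,\rho)\subset Q$ for $q\in f(\overline U)$.

A *disk* is a connected $u$-dimensional $C^1$ submanifold $D\subset Q$, without boundary, tangent to $C$. For example, the *slices* $\{\eta=\text{const}\}$ of $B(q,\rho)$ are disks when $q\in f(\overline U)$.

Let $d_n$ be the length metric on $D$ induced by the immersion $f^n|_D$, and let $B_n(x,t)\subset D$ denote its open balls. Working in $D$ makes self-intersections of $f^nD$ irrelevant. For $q\in Q$,
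$$d(f^jx,q)+t\le\rho\quad\Longrightarrow\quad B_{j+1}(x,\sigma(q)t)\subset B_j(x,t),\tag{1}$$
because a path from $x$ of $d_j$-length $t$ has $d_{j+1}$-length at least $\sigma(q)t$.

**Lemma 1.** *There is $L\ge1$ with the following property. Let $t\le\rho$, and let $B_n(x,t)$ be relatively compact in $D$. Then there is a set $O$ with $B_n(x,t/L^2)\subset O\subset B_n(x,t)$ that $f^n$ maps diffeomorphically onto the graph of a $2a$-Lipschitz function over $\{|\xi|<t/L\}$, in the chart at $f^nx$. On $O$ we have $d_n(y,z)\asymp d(f^ny,f^nz)$. In particular, $m(f^nB_n(x,s))\asymp s^u$ for $s\le t/L^2$.*

*Proof.* On $B_n(x,t)$, the map $\xi\circ f^n$ is a local diffeomorphism that changes $d_n$-lengths by at most a uniform factor $L$. Each radial segment of length less than $t/L$ lifts to a path from $x$, since its partial lifts stay in a compact subset of $B_n(x,t)$. These lifts define an $L$-Lipschitz inverse branch on $\{|\xi|<t/L\}$. Let $O$ be its image. A path from $x$ of length less than $t/L^2$ projects into $\{|\xi|<t/L\}$, so it lies in $O$ by uniqueness of lifts. The Lipschitz bound on the graph is the cone condition. ∎

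Let $J(x)$ be the absolute determinant of the map induced by $Df(x)$ on $TM/E^s$, and put $J_n=\prod_{j<n}J\circ f^j$. The projection to $TM/E^s$ of any $u$-plane in $C$ has determinant $\asymp1$. Hence **the Jacobian of $f^n$ along any disk is $\asymp J_n$**, uniformly in $n$. This makes curvature estimates unnecessary.

**Lemma 2.** *The function $\log J$ is Hölder on $Q$. Consequently, $J_n(x)\asymp J_n(y)$ whenever $x,y\in Q$ and $d(f^jx,f^jy)\le\max\{\tau^j,\tau^{n-j}\}$ for $0\le j\le n$.*

*Proof.* It suffices to show that $E^s$ is Hölder, and we may assume $E^s\ne0$. The argument is standard; compare [BS, §6.1]. Embed $M$ in a Euclidean space and extend derivatives by zero on normal spaces. Put $s_n(x)=\|Df^n|_{E^s_x}\|$. For some $\Gamma>1$ and all $n\ge1$,
$$\|Df^n(x)-Df^n(y)\|\le\Gamma^nd(x,y)^\alpha,\qquad s_n\ge\Gamma^{-n}.$$

Given $x,y,n$, assume by symmetry that $s_n(x)\le s_n(y)$. Split a unit vector $v\in E^s_x$ as $v^s+v^F+v^\perp$ along $E^s_y\oplus F_y\oplus(T_yM)^\perp$. Then $|v^\perp|\lesssim d(x,y)$. By (H4) and cone invariance,
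$$\lambda^{-n}s_n(y)|v^F|\le|Df^n(y)(v-v^s)|\lesssim s_n(y)+\Gamma^nd(x,y)^\alpha.$$
So $\operatorname{dist}(E^s_x,E^s_y)\lesssim\lambda^n+\Gamma^{2n}d(x,y)^\alpha$. Choose $n$ with $\Gamma^{2n}\asymp d(x,y)^{-\alpha/2}$. ∎

## 3. Stable saturation

For $Z\subset M$ define
$$S(Z)=\{y\in Q:\ \text{for some }z\in Z,\ d(f^jy,f^jz)\le\tau^j\text{ for all }j\ge0\}.$$
Define $S_n(Z)$ in the same way using only $j\le n$. If $Z$ is compact, then so is $S(Z)$, and $S_n(Z)\downarrow S(Z)$. If $Z_i\downarrow Z$ are compact, then $S(Z_i)\downarrow S(Z)$.

Put $\delta=\rho/(2L^2)$. A *plaque centred at $p$* is a ball $B_0(p,\delta)$ of some disk that is relatively compact in that disk. Its *$r$-core* is $B_0(p,r)$.

The next lemma is the absolute continuity of stable holonomy. Its proof follows the classical covering scheme; compare [BS, §6.2].

**Lemma 3.** *There is $r_0\in(0,\delta)$ with the following property. If $\Delta,\Delta'$ are plaques whose centres are within distance $r_0$, and $Z$ is a compact subset of the $r_0$-core of $\Delta$, then $m(Z)\lesssim m(\Delta'\cap S(Z))$.*

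*Proof.* The constants $C_1,C_2$ below do not depend on $r_0$, which we take small in terms of them.

*Step 1: each $x\in Z$ is joined to a point $x'$ of the $C_1r_0$-core of $\Delta'$ by a path tangent to $E^s$ of length at most $C_1r_0$.*

In the chart at its centre, $\Delta'$ contains a $2a$-Lipschitz graph $\eta=g(\xi)$ over $\{|\xi|<\delta/L\}$. Call $\eta-g(\xi)$ the height of a point. The height of $x$ is $O(r_0)$.

From a point of height $h$, follow for unit time a curve tangent to $E^s$ with $\dot\eta=-h$. Such a curve exists by Peano's theorem. It changes $\xi$ by at most $|h|/(4a)$, so the new height has norm at most $|h|/2$. Repeating this gives a path of total length $O(r_0)$ that converges to a point $x'$ of the graph.

*Step 2: matching balls.*

Put $b_j(x)=\prod_{i<j}b(f^ix)\le\tau^j$. The $j$-th image of the path from Step 1 has length at most $C_1r_0b_j(x)$. For $t\le\delta/2$ let
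$$V_j(x,t)=B_j(x,tb_j(x))\subset\Delta,\qquad V'_j(x,t)=B_j(x',tb_j(x))\subset\Delta'.$$
By (1) with $q=f^jx$, both families decrease with $j$, so all these balls are relatively compact in their disks. Points of $V_n(x,t)$ and $V_n'(x,t)$ are within $\tau^j$ of $f^jx$ at each time $j\le n$. Lemmas 1 and 2 therefore give, for $t\le t_0:=\delta/(2L^2)$,
$$m(V_n(x,t))\asymp\frac{(tb_n(x))^u}{J_n(x)}\asymp m(V'_n(x,t)).\tag{2}$$

*Step 3: if $x,y\in Z$ and $y'\in V'_n(x,5r_0)$, then $y\in V_n(x,C_2r_0)$.*

Up to time $n$, the images of the path from $y$ to $y'$ stay within $\rho$ of the orbit of $x$. So the $j$-th image also has length at most $C_1r_0b_j(x)$, and
$$d(f^jx,f^jy)\le(2C_1+5)r_0b_j(x)\qquad(j\le n).\tag{3}$$
Take $C_2>2$ larger than $2C_1+5$ times the distance comparison constant of Lemma 1. Then $y\in V_0(x,C_2r_0)$. Suppose $y\in V_j(x,C_2r_0)$ with $j<n$. Since $\min_Qb>0$ and $r_0$ is small,
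$$d_{j+1}(x,y)\le\|Df\|_\infty C_2r_0b_j(x)<t_0b_{j+1}(x).$$
So Lemma 1 applies at time $j+1$, and (3) gives $y\in V_{j+1}(x,C_2r_0)$. The claim follows by induction.

*Step 4: covering.*

By the $5r$-covering lemma, there are countably many $x_i\in Z$ such that the balls $V'_n(x_i,r_0)$ are disjoint and the balls $V_n'(x_i,5r_0)$ cover $\{y':y\in Z\}$. By Step 3 and (2),
$$m(Z)\le\sum_im(V_n(x_i,C_2r_0))\lesssim\sum_im(V'_n(x_i,r_0))\le m(\Delta'\cap S_n(Z)).$$
Let $n\to\infty$. ∎

Now let $\Delta$ be a plaque centred at $p\in f(\overline U)$. Apply Lemma 3, in both directions, to $\Delta$ and the plaques centred at $(0,\eta)$ in the slices of $B(p,\rho)$. Integrating over small $\eta$, we obtain a constant $r\in(0,r_0]$, fixed from now on, such that
$$m(Z)\lesssim\operatorname{vol}(S(Z))\quad\text{for compact }Z\text{ in the }r\text{-core of }\Delta,\tag{4}$$
$$\operatorname{vol}(Z)\lesssim m(\Delta\cap S(Z))\quad\text{for compact }Z\subset B(p,r).\tag{5}$$

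## 4. The pigeonhole lemma

For $x\in H\cap Q$ put $T_n=\sum_{i<n}\log(\tau\sigma(f^ix))$. Call $n$ a *hyperbolic time* of $x$ if $T_n\ge T_j$ for all $j\le n$. Since $2\log\tau\ge-c$, we have $\liminf T_n/n\ge c$. The running maximum of $T_n$ increases only at hyperbolic times, and each time by at most $\max_Q|\varphi|$. So hyperbolic times have lower density at least
$$\theta=c/\max_Q|\varphi|.$$
This is Pliss's lemma.

Let $D$ be a disk and let $K\subset D\cap H$ be compact with $m(K)>0$. Put $P=m|_K/m(K)$. Let $H_n$ be the set of points of $K$ for which $n$ is a hyperbolic time, and let $K_n$ be the closed $\tau^n$-neighbourhood of $K$ in $(D,d_0)$. For large $n$ the set $K_n$ is compact, and $m(K_n\setminus K)\to0$.

For $x\in H_n$ we have $\prod_{i=j}^{n-1}\sigma(f^ix)\ge\tau^{-(n-j)}$. Applying (1) repeatedly gives
$$B_n(x,t)\subset B_j(x,t\tau^{n-j})\qquad(t\le\rho,\ 0\le j\le n).\tag{6}$$
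In particular $B_n(x,\rho)\subset K_n$. So for large $n$, Lemmas 1 and 2 show that $f^nB_n(x,\delta)$ is a plaque centred at $f^nx$, and that
$$m(B_n(x,t))\asymp\frac{t^u}{J_n(x)},\qquad m(Y)\asymp\frac{m(f^nY)}{J_n(x)}\tag{7}$$
for $t\le2\delta$ and Borel $Y\subset B_n(x,2\delta)$.

**Lemma 4.** *There is $\kappa>0$, independent of $D$ and $K$, such that the following hold.*

**(i)** *Let $\mu$ be a limit point of $\frac1n\sum_{j<n}f^j_*P$, let $G$ be open with $\mu(G)>1-\theta/2$, and let $l\ge0$. For infinitely many $n$ there are $x\in H_n$ and a compact set $Y\subset K\cap B_n(x,r)$ with*
$$f^{n-l}Y\subset G,\qquad m(f^nY)\ge\kappa.$$

**(ii)** *Along a sequence $n\to\infty$ there are plaques $\Delta_n\subset f^nD$ with $m(\Delta_n\setminus f^nK)\to0$.*

*Proof.* By Fatou's lemma, the Cesàro averages of $P(H_n)$ have lower limit at least $\theta$. Along the subsequence defining $\mu$, the averages of $P(f^{-(n-l)}G)$ have lower limit at least $\mu(G)$. Hence $E=H_n\cap f^{-(n-l)}G$ satisfies $P(E)\ge\theta/2$ for infinitely many $n$. Take such an $n$, large enough that (7) holds and $m(K_n)\le2m(K)$.

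Let $t=r$ or $t=2\delta$, and let $\{x_i\}$ be a maximal $t$-separated subset of $(E,d_n)$. It is finite because $K$ is compact. The balls $B_n(x_i,t)$ cover $E$, while the balls $B_n(x_i,t/2)$ are disjoint and lie in $K_n$. With weights $w_i=1/J_n(x_i)$, (7) gives
$$\sum_iw_i\asymp m(K).$$

For (i), take $t=r$. By (7),
$$\sum_iw_i\,m\big(f^n(E\cap B_n(x_i,r))\big)\gtrsim m(E)\gtrsim m(K).$$
So $m(f^n(E\cap B_n(x_i,r)))\gtrsim1$ for some $i$. Let $Y$ be a sufficiently large compact subset of $E\cap B_n(x_i,r)$.

For (ii), take $G=M$ and $t=2\delta$. By (7),
$$\sum_iw_i\,m\big(f^n(B_n(x_i,\delta)\setminus K)\big)\lesssim m(K_n\setminus K).$$
So some $\Delta_n=f^nB_n(x_i,\delta)$ satisfies $m(\Delta_n\setminus f^nK)\lesssim m(K_n\setminus K)/m(K)$, which tends to $0$. ∎

## 5. Proof of the theorem

Call a Borel set $A\subset H$ *saturated* if $f(A)\subset A$ and $S(A)\subset A$. Suppose such a set has positive volume. Then so does $A\cap f(\overline U)$, and by Fubini's theorem some slice $D$ contains a compact set $K\subset A$ with $m(K)>0$. Thus Lemma 4 applies inside $A$.

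### Existence, finiteness and basins

**Proposition 5.** *There is $v_0>0$ such that every saturated set $A$ of positive volume satisfies $\operatorname{vol}(A\cap R)\ge v_0$.*

*Proof.* Take $K\subset A$ as above and $\mu$ as in Lemma 4. The measure $\mu$ is invariant, so by (E) there is a compact $N\subset R$ with $\mu(N)>1-\theta/2$. Let $N_\varepsilon$ be its closed $\varepsilon$-neighbourhood.

Apply Lemma 4(i) with $G=\operatorname{int}N_\varepsilon$ and $l=0$. It gives a compact set $f^nY\subset A\cap N_\varepsilon$ that lies in the $r$-core of a plaque and has $m(f^nY)\ge\kappa$. By (4),
$$\operatorname{vol}(A\cap S(N_\varepsilon))\ge\operatorname{vol}(S(f^nY))\ge v_0,$$
with $v_0>0$ independent of $A$ and $\varepsilon$. Letting $\varepsilon\downarrow0$ gives $\operatorname{vol}(A\cap S(N))\ge v_0$. Finally, $S(N)\subset R$, because asymptotic orbits have the same time averages. ∎

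The set $H\setminus R$ is saturated and disjoint from $R$, so it has volume zero.

Push $\operatorname{vol}|_{H\cap R}$ forward by $x\mapsto\mu_x$. The result is a finite nonzero measure on the compact metric space of probabilities on $M$. Preimages of Borel sets are saturated, so every Borel set has mass either $0$ or at least $v_0$. The support therefore consists of $k\le\operatorname{vol}(H)/v_0$ points $\mu_1,\dots,\mu_k$, each of positive mass. These measures are ergodic, and their basins cover almost all of $H$.

Fix $\mu=\mu_i$ and a point of $H\cap\mathcal B(\mu)$. Its orbit accumulates only on $\Lambda$, so $\operatorname{supp}\mu\subset\Lambda$. Its time averages give $\int\varphi\,d\mu\le-2c$. By Birkhoff's theorem and cone invariance, at $\mu$-a.e. point every nonzero vector of $C$ grows at exponential rate at least $2c$. Vectors of $E^s$ have rate at most $\log\lambda$. Since $TM=E^s\oplus F$ and $F\subset C$, the exponents are as stated in (a).

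### The SRB property

Keep $\mu=\mu_i$, and take $K\subset H\cap\mathcal B(\mu)$ in Lemma 4. By dominated convergence, $\frac1n\sum_{j<n}f^j_*P\to\mu$.

Call $N\subset\hat M$ *thin* if $m(\pi(N\cap W))=0$ for every unstable set $W$. Subsets and countable unions of thin sets are thin. So are their images under $\hat f$, because $\hat f$ permutes the unstable sets and $f$ is Lipschitz.

**Proposition 6.** *Every measurable thin set is $\hat\mu$-null.*

*Proof.* Suppose a thin set has positive measure. By ergodicity, the union of its forward images has full measure. So there is a compact thin set $N$ with $\hat\mu(N)>1-\theta/2$. For $l\ge1$ put
$$G_l=\{y\in M:\ \text{for some }\hat z\in N,\ d(f^{l-j}y,z_{-j})<1/l\text{ for }0\le j\le l\}.$$
This set is open and contains $z_{-l}$ for every $\hat z\in N$. Hence $\mu(G_l)\ge\hat\mu(N)$. Lemma 4(i) gives $n_l\ge l$, $x_l\in H_{n_l}$ and $Y_l\subset B_{n_l}(x_l,r)$ such that
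$$f^{n_l-l}Y_l\subset G_l,\qquad m(Z_l)\ge\kappa,\quad\text{where }Z_l=f^{n_l}Y_l.$$
Pass to a subsequence along which $f^{n_l-j}x_l\to w_{-j}$ for every $j$. This defines a pre-orbit $\hat w$.

We claim that every accumulation point of a sequence $f^{n_l}y_l$, with $y_l\in Y_l$, lies in $X=\pi(N\cap W(\hat w))$. Along a further subsequence, $f^{n_l-j}y_l\to z_{-j}$ for every $j$. Then $\hat z\in N$, by the definition of $G_l$ and because $N$ is closed. Also $d(z_{-j},w_{-j})\le\tau^j$ by (6), so $\hat z\in W(\hat w)$. This proves the claim. Consequently, every open set containing $X$ contains $Z_l$ for large $l$.

Since $N$ is thin, $m(X)=0$. Cover $X$ by open balls of radii $t_i$ with $\sum t_i^u<\varepsilon$. By Lemma 1, each $Z_l$ lies on a uniformly Lipschitz graph, so it meets a ball of radius $t$ in measure $\lesssim t^u$. For large $l$ we get
$$\kappa\le m(Z_l)\lesssim\sum_it_i^u<\varepsilon,$$
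which is impossible for small $\varepsilon$. ∎

Let $\mathcal P$ be a subordinate partition, and let $\nu_{\hat x}$ be the projection to $M$ of the conditional measure of $\hat\mu$ on $\mathcal P(\hat x)$. With the notation of (D), the set
$$\Sigma=\{\hat x:\ x_0\in I_{\nu_{\hat x}}\}$$
is measurable. Remove from it the null set on which the conditions defining subordination fail.

In any unstable set, the atoms that meet $\Sigma$ are disjoint and have nonempty interior, so there are countably many of them. For each such atom, $\pi(\Sigma\cap\mathcal P(\hat x))\subset I_{\nu_{\hat x}}$ is $m$-null by (D). Thus $\Sigma$ is thin, and $\hat\mu(\Sigma)=0$.

It follows that $\nu_{\hat x}(I_{\nu_{\hat x}})=0$ for a.e. $\hat x$, so $\nu_{\hat x}\ll m$ by (D). The unstable manifolds of $\mu$ have dimension $u$, so $m$ is their leaf volume. Hence $\mu$ is an SRB measure, and **(a) is proved**.

### Counting and uniqueness

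Let $\nu$ be a physical measure in $U$. Every orbit in its basin enters $U$, so $\mathcal B(\nu)\cap U$ has positive volume. If $\operatorname{vol}(U\setminus H)=0$, this set meets some $\mathcal B(\mu_i)$, and so $\nu=\mu_i$. Together with (P), this **proves (b)**.

**Proposition 7.** *Each $\mathcal B(\mu_i)$ contains almost every point of some open ball centred on $\Lambda$.*

*Proof.* Apply Lemma 4(ii) with $K\subset H\cap\mathcal B(\mu_i)$, and let $p_n$ be the centre of $\Delta_n$. If $Z\subset B(p_n,r)\setminus\mathcal B(\mu_i)$ is compact, then $S(Z)$ is disjoint from $f^nK$. So (5) gives
$$\operatorname{vol}\big(B(p_n,r)\setminus\mathcal B(\mu_i)\big)\lesssim m(\Delta_n\setminus f^nK)\to0.$$
Any accumulation point $p$ of $(p_n)$ lies in $\Lambda$, and $B(p,r/2)$ is the required ball. ∎

Suppose $f|_\Lambda$ is transitive, and let $O,O'$ be such balls for two measures. For some $n\ge0$, the open set $O\cap f^{-n}O'$ is nonempty. Almost every point of it lies in both basins, so the two measures coincide. Hence $k=1$.

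Finally, let $\nu$ be any SRB measure in $U$ with $u$ positive exponents. We show that its basin also contains almost all of such a ball, by passing to a power of $f$. The sequence $\varphi_n=\log\|(Df^n|_C)^{-1}\|$ is subadditive, and by Oseledets' theorem $\int\varphi_n\,d\nu<0$ for some $n$. Cutting $[0,l)$ into blocks of length $n$ and averaging over the $n$ offsets gives
$$\varphi_l\le\frac1n\sum_{j<l}\varphi_n\circ f^j+O(n)\quad\text{on }Q.$$
So for large $l$, all points of $\mathcal B(\nu)\cap U$ satisfy the inequality in (H3) for $f^l$. By (P), this set has positive volume.

Apply (a) and Proposition 7 to $f^l$. One of the resulting $f^l$-basins meets $\mathcal B(\nu)$, and is therefore contained in it. Thus $\mathcal B(\nu)$ contains almost all of a ball centred on $\Lambda$, and transitivity of $f$ gives $\nu=\mu_1$ as before. This **proves (c)**. ∎

## 6. Why zero exponents must be excluded from the count

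This section is not used in the proof. Let $0<\alpha<1$, and let $g$ be the degree-two circle map
$$g(y)=y+y|2y|^\alpha\pmod 1,\qquad |y|\le\tfrac12.$$
It is $C^{1+\alpha}$ and topologically exact, with $g'(0)=1$ and $g'>1$ elsewhere. It has an ergodic invariant probability $\omega$ equivalent to Lebesgue measure [T].

Let $h:\mathbb R\to\mathbb R$ be smooth, with $h(z+1)=h(z)+2$, $h'\ge1$, and $h(z)=z$ on an open interval $I$. Put $q(y)=\sin^2\pi y$ and define
$$f(x,y,z)=\big(2x,\ g(y),\ (1-q(y))h(z)+2q(y)z\big)$$
on $U=\Lambda=\mathbb T^3$. Take $E^s=0$ and the metric $dx^2+dy^2+\varepsilon^2dz^2$.

In an orthonormal frame, the only off-diagonal entry of $Df$ is $O(\varepsilon)$, and the last diagonal entry is at least $1+q(y)$. So
$$\varphi\le-\log\min\{g'(y),1+q(y)\}+O(\varepsilon).$$
For small $\varepsilon$, the right side has negative $\omega$-integral. Hence (H1)–(H4) hold with $H$ of full volume.

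The map is transitive. Indeed, $\prod_{j<n}(1+q(g^jy))\to\infty$ for almost every $y$. So some image of any open box contains a product of two intervals with the whole $z$-circle, and a later image is all of $\mathbb T^3$.

For each $z\in I$, the measure $\mathrm{Leb}\times\delta_0\times\delta_z$ is ergodic with exponents $\log2,0,0$. Its unstable sets are those of the doubling map on $\mathbb T\times\{(0,z)\}$, so it satisfies the definition of an SRB measure. Thus there are uncountably many non-hyperbolic SRB measures, none of them physical.
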